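# Quantum expectation values as classical mean values with finite information

Claude

*Autonomous unpublished manuscript*

## Abstract

For a quantum system with a separable Hilbert space, Cassa expressed every expectation value as a classical mean, using mutually singular measures for distinct pure states. We determine when his formula can be strengthened, for all observables $T$ and all states $D$ of mean energy at most $E$, to

$$\operatorname{Tr}[b(T)D]=\int b(f_T)\,g_D\,dm$$

with a single probability measure $m$. If the energy levels are $0=\varepsilon_1\le\varepsilon_2\le\cdots$, this is possible exactly when $\sum_n(1+\varepsilon_n)^{-1}<\infty$. The least information that the hidden state must carry is, up to absolute constants,

$$\sup\Big\{\sum_n\log(1+n^2p_n):\ p_n\ge0,\ \sum_np_n=1,\ \sum_n\varepsilon_np_n\le E\Big\}.$$

The same quantity gives the least mean length of a classical message that replaces the system exactly. It is finite exactly when $\liminf\varepsilon_n/n^2>0$. The sum $\sum_n\log(1+n^2p_n)$, evaluated on the Schmidt weights, also gives the one-way simulation cost of every bipartite pure state.

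## 1. Introduction

This article refines the hidden variable representation of [C]. There the hidden state behind a pure state is a point of the corresponding complex line, so it contains a complete description of the quantum state. We ask how much of this description is needed. We keep the setting of [C]: an infinite-dimensional Hilbert space, all observables, and exact agreement with quantum theory. The answers are the following.

1. A set of pure states can be represented by densities with respect to one measure if and only if it lies in the range of a Hilbert–Schmidt operator. In that case the hidden state need depend on the quantum state only through a finite binary word (Theorem 3).

2. For the states of bounded mean energy, this happens if and only if the resolvent of the Hamiltonian is trace class (Corollary 1). For a harmonic oscillator, no almost surely finite message is enough.

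3. For every Hamiltonian with discrete spectrum and every energy bound, the formula in the abstract gives the optimal information and the optimal mean message length, up to absolute constants (Theorem 5). A particle in an interval lies exactly at the threshold of finiteness, and its cost is of order $E$.

4. Simulating all local measurements on a pure state with Schmidt weights $p_1\ge p_2\ge\cdots$ costs of order $\sum_n\log(1+n^2p_n)$ bits of one-way communication on average. The cost is finite if and only if $\sum_nn^2p_n<\infty$ (Theorem 6).

The link between the information in a hidden state and communication is due to Montina [M]. In dimension $d$, an exact two-way simulation with $O(d\log d)$ expected bits was given in [MBCC]. Messages of bounded length do not suffice for $d\ge4$ [GSV]. Lower bounds of order $d$ go back to [BCW] and [BCT], and one of order $d\log d$ was derived in [M-W] under additional hypotheses.

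The closest work is that of Castellano, Sekatski and Brunner [CSB]. They give a one-way simulation with $O(d\log d)$ expected bits. They extend it to families whose covering numbers grow polynomially, such as Gaussian states under Gaussian measurements. When there are infinitely many levels, the set of all states of bounded energy does not satisfy that covering condition. We treat this set under all measurements, with matching upper and lower bounds. The order $d\log d$ is a special case.

We take from [CSB] the idea of describing the state at a random resolution, and from [C] the use of quantile functions. We also use Krivine's identity [K], whose method was brought to simulation problems in [R-T]. Arguments based on excluded outcomes and on the Frankl–Rödl theorem have precedents in [H-B], [BCW] and [BCT]. We do not optimize constants and we do not consider two-way protocols.

### List of Symbols

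$\mathcal H$ = a separable infinite-dimensional complex Hilbert space with orthonormal basis $(e_n)_{n\ge1}$, the inner product being linear in its second argument

$\psi\psi^*$ = the operator $v\mapsto\langle\psi,v\rangle\psi$; a unit vector $\psi$ also stands for the state $\psi\psi^*$

$E^T_B$ = the spectral projector of $T$ for the Borel set $B$

$\|A\|_2$ = the Hilbert–Schmidt norm of $A$

$\log$ = the logarithm in base 2, so that $\min(1,t)\le\log(1+t)\le2t$ for $t\ge0$; $\log^+=\max(\log,0)$

$KL(\mu\|m)$, $I(X;Y)$ = relative entropy and mutual information, in bits

$P_j$ = the projector onto the span of $\{e_n:2^j\le n<2^{j+1}\}$, for $j\ge0$

$\Gamma(p)=\sum_n\log(1+n^2p_n)$, for a probability sequence $p$

$\Phi(D)=\sum_j2^j\log(1+2^j\operatorname{Tr}[P_jD])$, for a density matrix $D$; this function is concave and at least 1

$c,C$ = positive absolute constants, which may change from line to line

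## 2. Hidden variable theories and their costs

**Definition 1.** A *family of hidden observables* on a measurable space $\Lambda$ assigns a measurable function $f_T:\Lambda\to\mathbb R$ to every bounded self-adjoint operator $T$. A probability measure $\mu$ on $\Lambda$ *represents* the density matrix $D$ if

$$\operatorname{Tr}[b(T)D]=\int b(f_T)\,d\mu$$

for every $T$ and every bounded Borel function $b$. A *theory* for a set $S$ of states is a family of hidden observables together with a representing measure $\mu_D$ for each $D\in S$.

*No relation is required between different functions $f_T$, and no regularity in $T$ or $D$. Theories with random outcomes are included, by adjoining an independent uniform variable to the hidden state.*

**Definition 2.** A theory is *dominated* if all the $\mu_D$ are absolutely continuous with respect to one probability measure. The *information cost* of $S$ is

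$$\mathcal I(S)=\inf\ \sup_{D\in S}KL(\mu_D\|m),$$

the infimum being over all theories for $S$ and all probability measures $m$.

**Definition 3.** A *message theory* is a theory on $\Omega\times W$, where $W$ is a prefix-free set of finite binary words, in which all the $\mu_D$ have the same marginal $\eta$ on $\Omega$. We put

$$\ell(D)=\int|w|\,d\mu_D,\qquad \mathcal L(S)=\inf\ \sup_{D\in S}\ell(D),$$

the infimum being over all message theories for $S$, with $\inf\emptyset=\infty$.

*A message theory is a one-way protocol with shared randomness $\omega\in\Omega$. A sender who knows $D$ draws $w$ from its conditional law given $\omega$. A receiver who knows $T$ outputs $f_T(\omega,w)$. The length of the word may depend on the state.*

**Lemma 1.** Let $m$ be the product of $\eta$ with the probability on $W$ proportional to $2^{-|w|}$. If a probability measure $\mu$ satisfies $\mu(A\times\{w\})\le k\,\eta(A)$ for all $A$ and $w$, then $\mu\ll m$ and

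$$KL(\mu\|m)\le\int|w|\,d\mu+\log k.$$

In particular every message theory is dominated, and $\mathcal I(S)\le\mathcal L(S)$.

*Proof.* Kraft's inequality $\sum_w2^{-|w|}\le1$ gives $d\mu/dm\le k2^{|w|}$. ∎

## 3. The hidden observables

**Lemma 2** (Krivine [K]). Let $\mathbb S$ be the unit sphere of a separable real Hilbert space, and let $K=\pi/(2\ln(1+\sqrt2))<2$. There are a standard probability space $(\Omega_0,\eta_0)$ and measurable functions $\alpha,\beta:\mathbb S\times\Omega_0\to\{\pm1\}$ such that

$$K\int\alpha(Y,\omega)\beta(U,\omega)\,d\eta_0(\omega)=\langle Y,U\rangle\qquad(Y,U\in\mathbb S).$$

*Proof.* Let $\gamma=\ln(1+\sqrt2)$, so that $\sinh\gamma=1$. The vectors

$$Y^{\pm}=\bigoplus_{k\ge0}(\pm1)^k\Big(\frac{\gamma^{2k+1}}{(2k+1)!}\Big)^{1/2}Y^{\otimes(2k+1)}$$

have norm one, and $\langle Y^+,U^-\rangle=\sin(\gamma\langle Y,U\rangle)$. Let $(b_i)$ be an orthonormal basis of the direct sum, and let $\omega=(\omega_i)$ be independent standard Gaussians. Define $\alpha$ and $\beta$ as the signs of $\sum_i\omega_i\langle b_i,Y^+\rangle$ and $\sum_i\omega_i\langle b_i,U^-\rangle$, with value $+1$ if the series vanishes or diverges. The signs of two standard Gaussians with correlation $r$ have correlation $(2/\pi)\arcsin r$, which gives the formula. ∎

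**Definition 4.** A *cell* is a pair $Q=(\varphi,A)$ consisting of a vector and a non-zero Hilbert–Schmidt operator. Its *size* is $\tau(Q)=\|A\|_2^2$. It *contains* $\psi$ if $\psi=\varphi+Ay$ for some $y$ with $\|y\|\le1$. A *chain* for a unit vector $\psi$ is a sequence of cells $Q_0,Q_1,\dots$, all containing $\psi$, with $\sum_l\tau(Q_l)\le10^{-4}$.

*In the next theorem, the probability of having to refine a cell is proportional to the square of its Hilbert–Schmidt norm. This quadratic dependence is what makes the final bounds sharp.*

**Theorem 1.** Let $S$ be a set of pure states, each with a chain taken from a fixed countable set of cells. Then $S$ has a message theory in which, for a state with chain $(Q_l)$, the word encodes

- $(Q_0,s)$, with probability $\pi_0=2/3$;
- $(Q_0,\dots,Q_l,s)$, with probability $\pi_l=2000\,\tau(Q_{l-1})$, for $l\ge1$;
- $(Q_0,*)$, with the remaining probability $\pi_*$.

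Here $s$ is a sign, and any prefix-free encoding may be used.

*Proof.* Note that $\sum_{l\ge1}\pi_l\le1/5$, so $\pi_*>0$.

*The message.* Write $Q_l=(\varphi_l,A_l)$ and $\psi=\varphi_l+A_ly_l$ with $\|y_l\|\le1$. Apply Lemma 2 to the direct sum of $\mathcal H$, the Hilbert–Schmidt operators and $\mathbb R$, regarded as a real Hilbert space. It contains the unit vectors

$$Y_l=2^{-1/2}\Big(y_l,\ y_ly_l^*,\ \sqrt{2-\|y_l\|^2-\|y_l\|^4}\Big).$$

The sender chooses $l$ or $*$ with the stated probabilities, independently of the shared randomness. At level $l$ she uses the sign $s=\alpha(Y_l,\omega)$.

*An estimator of the outcome density.* Fix $T$. The spectral theorem gives a finite measure $\nu$ on its spectrum and an isometry $V:\mathcal H\to L^2(\nu;\ell^2)$, both independent of $\psi$, such that

$$\langle\psi,E_B^T\psi\rangle=\int_Bg\,d\nu,\qquad g(t)=\|(V\psi)(t)\|^2.$$

For every cell $(\varphi,A)$ of the countable set, fix Borel versions of $V\varphi$ and of the $VAe_n$. Put $a_l=V\varphi_l$, and define operators $A_l(t):\mathcal H\to\ell^2$ by $A_l(t)e_n=(VA_le_n)(t)$. The function $\sigma_l(t)=\|A_l(t)\|_2$ satisfies $\int\sigma_l^2\,d\nu=\tau(Q_l)$. On the null set where it is infinite we replace $A_l(t)$ by $0$. Statements about $t$ below hold $\nu$-almost everywhere.

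We have

$$g(t)=\|a_l(t)+A_l(t)y_l\|^2=\|a_l(t)\|^2+\langle Y_l,U_l(t)\rangle,$$

where $U_l(t)=\sqrt2\,\big(2A_l(t)^*a_l(t),\ A_l(t)^*A_l(t),\ 0\big)$. Define

$$\hat g_l=\|a_l\|^2+K\|U_l\|\,s\,\beta(U_l/\|U_l\|,\omega),$$

the last term being $0$ when $U_l=0$. This function is determined by $T$, $Q_l$, $s$ and $\omega$. By Lemma 2, its mean over $\omega$ is $g$ when $s=\alpha(Y_l,\omega)$.

Say that $Q_l$ *resolves* $t$ if $\|a_l(t)\|\ge30\sigma_l(t)$. At such a point

$$K\|U_l\|\le3\big(2\sigma_l\|a_l\|+\sigma_l^2\big)\le\tfrac14\|a_l\|^2,\qquad \tfrac{29}{30}\|a_l\|\le\sqrt g\le\tfrac{31}{30}\|a_l\|.$$

So, for every $s$ and $\omega$,

$$\tfrac34\|a_l\|^2\le\hat g_l\le\tfrac54\|a_l\|^2\le2g\quad\text{where }Q_l\text{ resolves}.\tag{3.1}$$

At the other points $\sqrt g\le31\sigma_l$, and so

$$g\le1000\,\sigma_l^2\quad\text{where }Q_l\text{ does not resolve}.\tag{3.2}$$

Let $X_l$ be the set of points resolved by $Q_l$ and by no earlier cell, and put $h_l=1_{X_l}\hat g_l$. Since $\tau(Q_l)\to0$, inequality (3.2) shows that $g$ vanishes outside $\bigcup_lX_l$. For $l\ge1$, inequalities (3.1) and (3.2) give $0\le h_l\le2000\sigma_{l-1}^2$. Hence

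$$\int h_l\,d\nu\le\pi_l\qquad(l\ge1).\tag{3.3}$$

*Normalization.* Let $Z=\int_{X_0}\|a_0\|^2d\nu$. Then $Z\le(30/29)^2<4/3$. Also $Z>0$, because $\int_{X_0}g\,d\nu\ge1-1000\tau(Q_0)>0$. Put

$$q=Z^{-1}1_{X_0}\|a_0\|^2,\qquad G_l=\frac1{\pi_l}\Big[h_l+\Big(\pi_l-\int h_l\,d\nu\Big)q\Big],\qquad G_*=q.$$

All these functions have integral one. For $l\ge1$, the function $G_l$ is non-negative by (3.3). For $l=0$, inequality (3.1) bounds the bracket from below by $(\tfrac34Z+\tfrac23-\tfrac54Z)q\ge0$.

The receiver can compute $G_l$, or $G_*$, from $T$, $\omega$ and the message. He draws his outcome from this density. The density of the outcome is therefore

$$\sum_l\pi_l\int G_l\,d\eta_0+\pi_*q=\sum_l1_{X_l}g+\Big(1-\sum_l\int_{X_l}g\,d\nu\Big)q=g.$$

Finally take $\Omega=\Omega_0\times(0,1)$, with Lebesgue measure on the second factor. If $G$ is the density determined by $(\omega,w)$, define

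$$f_T(\omega,u,w)=\inf\Big\{r:\int_{(-\infty,r]}G\,d\nu\ge u\Big\}.$$

This function is measurable, and its law is $g\,d\nu$. ∎

*The proof uses only the isometry $V$. It therefore covers also every POVM $(M_t)$ with countably many outcomes, by taking $(V\psi)(t)=M_t^{1/2}\psi$. Countable mixtures of states are represented by the corresponding mixtures of measures. Since $\Omega\times W$ is Borel isomorphic to $\mathcal H$, the hidden observables can be taken to be Borel functions on $\mathcal H$, the hidden space of [C].*

**Theorem 2.** There is a single message theory for all density matrices with $\Phi(D)<\infty$ in which $\ell(D)\le C\,\Phi(D)$.

*Proof.* By spectral decomposition and the concavity of $\Phi$, it is enough to treat a unit vector $\psi=\sum_n\psi_ne_n$. Put

$$d_i=2^i\|P_i\psi\|^2,\qquad \Phi=\sum_i2^i\log(1+d_i),\qquad \theta=2^{-21}.$$

Let $j_0$ be the least integer with $\theta2^{j_0}\ge\Phi$. For $i\ge j_0$ we have $\log(1+d_i)\le\theta$, hence $d_i\le\log(1+d_i)$. Therefore $\sum_{i\ge j_0}2^id_i\le\Phi$.

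We smooth the sequence $(d_i)$, as is done with frequency envelopes in harmonic analysis. For $j\ge j_0$, let $u_j$ be the least integer power of 2 not smaller than

$$\theta4^{j_0-j}+\sum_{j_0\le i<j}4^{i-j}d_i+\sum_{i\ge j}(3/2)^{i-j}d_i.$$

Summing the geometric series in $j$ gives

$$\sum_{j\ge j_0}2^ju_j\le2\big(2\theta2^{j_0}+\Phi+4\Phi\big)\le14\,\theta\,2^{j_0}.\tag{3.4}$$

*The chain.* Define $\varphi_j$ by rounding the real and imaginary parts of $\psi_n$, for $n<2^j$, to the nearest multiples of $\delta_j=2^{-j}\sqrt{u_j}$, and setting the other coordinates to zero. Define $A_j\ge0$ by

$$A_j^2=2u_j\Big[2^{-j}\sum_{i<j}P_i+\sum_{i\ge j}(2/3)^{i-j}2^{-i}P_i\Big].$$

Then $\|A_j\|_2^2\le8u_j$. The squared rounding error is at most $2^j\delta_j^2/2$, so

$$\|A_j^{-1}(\psi-\varphi_j)\|^2\le\frac1{2u_j}\Big[\frac{u_j}2+\sum_{i\ge j}(3/2)^{i-j}d_i\Big]\le1.$$

By (3.4), the sizes have sum at most $112\theta<10^{-4}$. Hence $(\varphi_j,A_j)_{j\ge j_0}$ is a chain for $\psi$.

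*The length.* The $j$-th cell is specified by finitely many integers: $j$, the number $-\log u_j\in[0,21+2j]$, and the rounded coordinates in units of $\delta_j$. So the cells belong to a fixed countable set. Use a prefix-free code in which an integer $k$ takes at most $C\log(2+k^2)$ bits. By concavity of the logarithm, the coordinates take at most

$$C\sum_{n<2^j}\log\big(2+|\psi_n|^2/\delta_j^2\big)\le C\sum_{i<j}2^i\log\big(2+4^{j-i}d_i/u_j\big)$$

bits. For every $i<j$ we have $d_i/u_j\le4^{j-i}(1+d_i)/\theta$. Indeed $u_j\ge4^{i-j}d_i$ if $i\ge j_0$, and $u_j\ge\theta4^{i-j}$ if $i<j_0$. The last sum is therefore at most

$$\Phi+\sum_{i<j}2^i\log(2+16^{j-i}/\theta)\le C2^j.$$

The list of all cells up to the $j$-th thus takes at most $C2^j$ bits. Theorem 1 and (3.4) give

$$\ell(\psi)\le C2^{j_0}+C\sum_{j>j_0}2^ju_{j-1}\le C2^{j_0}\le C\Phi.\qquad∎$$

## 4. A domination theorem

**Lemma 3.** Let $M_1,\dots,M_k$ be a POVM on a finite-dimensional subspace $\mathcal V\subset\mathcal H$. There is a self-adjoint $T$ with spectrum $\{1,\dots,k\}$ such that $\langle\psi,E^T_{\{i\}}\psi\rangle=\langle\psi,M_i\psi\rangle$ for all $\psi\in\mathcal V$.

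*Proof.* This is Naimark's dilation. Since $\mathcal H$ is infinite-dimensional, the isometry $\psi\mapsto(M_i^{1/2}\psi)_i$ extends to a unitary $U:\mathcal H\to\mathcal H^{\oplus k}$. Take $T=U^*\operatorname{diag}(1,\dots,k)U$. ∎

*We use the following duality statement (cf. [BJOP]; this form is Lemma 2 of [R-S]). Let $\psi_1,\dots,\psi_k$ be unit vectors in a finite-dimensional space. If no POVM satisfies $\langle\psi_i,M_i\psi_i\rangle=0$ for all $i$, then there is a self-adjoint $Y$ with $\operatorname{Tr}Y>0$ and $Y\le\psi_i\psi_i^*$ for all $i$.*

**Lemma 4.** Fix a family of hidden observables, and let $\mu_1,\dots,\mu_k$ represent the unit vectors $\psi_1,\dots,\psi_k$. Suppose that some non-zero measure is absolutely continuous with respect to every $\mu_i$. Then there is an operator $\rho$ with $\operatorname{Tr}\rho\le4$ and $\psi_i\psi_i^*\le\rho$ for all $i$.

*Proof.* Work in the span of the $\psi_i$. Suppose a POVM satisfied $\langle\psi_i,M_i\psi_i\rangle=0$ for all $i$, and take $T$ from Lemma 3. Then $\{f_T=i\}$ would be $\mu_i$-null, and $\{f_T\notin\{1,\dots,k\}\}$ would be $\mu_1$-null. The given measure would vanish. So there is an operator $Y$ as above.

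The form of $Y$ is non-positive on the hyperplane $\psi_1^\perp$. Hence $Y$ has exactly one positive eigenvalue, counted with multiplicity. It is therefore a positive multiple of $uu^*-R$, where $\|u\|=1$, $R\ge0$, $Ru=0$ and $\operatorname{Tr}R<1$.

Fix $i$ and write $\psi_i=zu+\psi'$ with $\psi'\perp u$. Every $v\perp\psi_i$ satisfies $|\langle u,v\rangle|^2\le\langle v,Rv\rangle$. In particular $z\ne0$. For $w\perp u$, the choice $v=w-\bar z^{-1}\langle\psi',w\rangle u$ gives

$$|\langle\psi',w\rangle|^2\le|z|^2\langle w,Rw\rangle.$$

Thus $\psi'\psi'^*\le R$, and $\psi_i\psi_i^*\le2(uu^*+R)$. Take $\rho=2(uu^*+R)$. ∎

*We also use Douglas' theorem [D]. For bounded operators $R$ and $A$, the following are equivalent: $\operatorname{ran}R\subset\operatorname{ran}A$; $RR^*\le kAA^*$ for some $k$; $R=AX$ for some bounded $X$.*

**Theorem 3.** For a set $S$ of pure states the following are equivalent.

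(a) $S$ has a message theory.

(b) $S$ has a dominated theory.

(c) There are a theory for $S$ and a probability measure $m$ such that no $\mu_\psi$ is singular with respect to $m$.

(d) $S$ is contained in the range of a Hilbert–Schmidt operator.

*Proof.* Lemma 1 gives (a)⇒(b), and (b)⇒(c) is immediate.

(c)⇒(d). Let $g_\psi$ be the density of the absolutely continuous part of $\mu_\psi$, and put $t_\psi=m\{g_\psi>0\}>0$. We look for $\rho\ge0$ with $\operatorname{Tr}\rho\le4$ and

$$t_\psi\,\psi\psi^*\le\rho\qquad(\psi\in S).\tag{4.1}$$

Suppose first that $S$ is finite. For $\Sigma\subset S$, let $\Lambda_\Sigma$ be the set of $\lambda$ such that $\{\psi:g_\psi(\lambda)>0\}=\Sigma$. If $\Sigma\neq\emptyset$ and $m(\Lambda_\Sigma)>0$, apply Lemma 4 to the restriction of $m$ to $\Lambda_\Sigma$. It gives an operator $\rho_\Sigma$ of trace at most 4 that dominates the states in $\Sigma$. The sum of the operators $m(\Lambda_\Sigma)\rho_\Sigma$ satisfies (4.1).

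For general $S$, note that $\{\rho\ge0:\operatorname{Tr}\rho\le4\}$ is compact in the weak operator topology, and that each inequality in (4.1) is a closed condition. The finite intersection property gives $\rho$. By Douglas' theorem $S\subset\operatorname{ran}\rho^{1/2}$.

(d)⇒(a). Let $S\subset\operatorname{ran}A$, and let $(z_k)$ be dense in $\mathcal H$. For each $i$, every $\psi\in S$ is contained in some cell $(Az_k,2^{-i}A)$. Starting from a large enough $i$ we obtain a chain, and Theorem 1 applies. ∎

*Take $m=\mu_\psi$. In any theory, the pure states whose measures overlap $\mu_\psi$ lie in a $\sigma$-compact, hence meagre, part of the unit sphere. So the finite-dimensional theories of [ABCL], in which all non-orthogonal states overlap, have no analogue on $\mathcal H$. Related quantitative bounds on overlaps are in [SRML].*

**Definition 5.** Let $H$ be the Hamiltonian with eigenvectors $e_n$ and levels $0=\varepsilon_1\le\varepsilon_2\le\cdots\le\infty$. An infinite level is one that cannot be occupied. For $E>0$, let $S(H,E)$ be the set of density matrices with $\sum_n\varepsilon_n\langle e_n,De_n\rangle\le E$.

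**Corollary 1.** The set $S(H,E)$ has a dominated theory if and only if $\sum_n(1+\varepsilon_n)^{-1}<\infty$. In that case one message theory represents all states of finite energy.

*Proof.* The vectors of finite energy form the range of $R=(1+H)^{-1/2}$. If the series converges, $R$ is Hilbert–Schmidt and Theorem 3 applies. A density matrix of finite energy is a countable mixture of such vectors.

Conversely, suppose that the pure states of $S(H,E)$ lie in $\operatorname{ran}A$, with $A$ Hilbert–Schmidt. For $\varphi\in\operatorname{ran}R$ and small $t$, the normalization of $e_1+t\varphi$ belongs to $S(H,E)$, and so does $e_1$. Hence $\operatorname{ran}R\subset\operatorname{ran}A$. By Douglas' theorem $R$ is Hilbert–Schmidt. ∎

## 5. The information in the hidden states

*We need the following case of the Frankl–Rödl theorem ([F-R], Theorem 1.4). There is an absolute constant $\kappa>0$ with this property. Let $N$ be a large multiple of 8, and let $\mathcal F,\mathcal G$ be families of subsets of an $N$-element set. If $|F\cap G|\ne N/8$ for all $F\in\mathcal F$ and $G\in\mathcal G$, then*

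$$|\mathcal F|\,|\mathcal G|\le4^{(1-\kappa)N}.\tag{5.1}$$

*Let $d=2^k$, let $p_1\ge\dots\ge p_d$ be a probability vector, and put $r_n=\sqrt{p_n}$. For $a\in\{0,1\}^k$ define the Walsh function $\chi_a(n)=(-1)^{\sum_ia_ib_i}$, where $n-1=\sum_{i=0}^{k-1}b_i2^i$. For a vector $x$ of $d$ complex numbers of modulus one, put*

$$\psi_{x,a}=\sum_{n\le d}x_n\chi_a(n)r_ne_n.$$

*The index $a$ is included so that the next theorem applies also to entangled states.*

**Theorem 4.** Fix a family of hidden observables, and let $\mu_{x,a}$ represent $\psi_{x,a}$. Suppose that, for some probability measure $m$, the averages $\bar\mu_x=d^{-1}\sum_a\mu_{x,a}$ satisfy $KL(\bar\mu_x\|m)\le J$ for all $x$. Then

$$\Gamma(p)\le C(1+J).$$

*Proof.* We will choose $x$ at random from a finite set, take $a$ uniform and independent of $x$, and draw $\lambda$ from $\mu_{x,a}$. For every such choice,

$$I(x;\lambda)\le\mathbb E\,KL(\bar\mu_x\|m)\le J.$$

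*Step 1: the first coordinates.* We claim that for every integer $1\le M\le d$,

$$\sum_{n\le M}\log^+(Mr_n)\le J+4M.\tag{5.2}$$

For $n\le M$, choose independent integers $\xi_n$, uniform in $\{0,\dots,\lfloor Mr_n\rfloor\}$. Let $x_n$ be a phase, determined by $\xi_n$, with $Mr_n\operatorname{Re}x_n=\xi_n$. For $n>M$ put $x_n=1$. The entropy of $\xi$ is at least the left side of (5.2).

Consider the set of pairs $(x,a)$ that have positive conditional probability given $\lambda$. As in the proof of Theorem 3, for almost every $\lambda$ the corresponding states are dominated by one operator $\rho$ of trace at most 4. Let $R$ be the real part of its upper left $M\times M$ block. For each of these pairs, the integer vector $\xi'=(\chi_a(n)\xi_n)_{n\le M}$ satisfies

$$(t\cdot\xi')^2\le M^2\,t\cdot Rt\qquad(t\in\mathbb R^M).$$

Every point $y$ of the unit cube centred at $\xi'$ therefore satisfies $(t\cdot y)^2\le t\cdot R't$, where $R'=2M^2R+(M/2)\mathrm{Id}$. So the cube lies in the image of the unit ball under $R'^{1/2}$.

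We have $\operatorname{Tr}R'\le9M^2$, hence $\det R'\le(9M)^M$. The unit ball has volume at most $(2\pi e/M)^{M/2}$. The ellipsoid thus has volume at most $(18\pi e)^{M/2}<16^M$. Since $\xi'$ determines $\xi$, at most $16^M$ values of $\xi$ are possible given $\lambda$. The conditional entropy of $\xi$ is then at most $4M$, which proves (5.2).

Fix an absolute constant $M_0\ge2^{11}$ such that, for all powers of two $N\ge M_0$, statement (5.1) holds and $2N(N+1)\le2^{\kappa N/2}$. From now on, let $M$ be the smaller of $d$ and the least power of two that is at least $\max(J,M_0)$. Since $\log(1+t^2)\le1+2\log^+t$, inequality (5.2) gives

$$\sum_{n\le M}\log(1+n^2p_n)\le2J+9M\le C(1+J).\tag{5.3}$$

If $M=d$ the proof is finished. Otherwise apply (5.2) with any $n\in[M,d]$ in place of $M$. Monotonicity gives $n\log^+(nr_n)\le5n$. Hence

$$nr_n\le32\quad(M\le n\le d),\qquad\sum_{n>M}p_n\le\frac{1024}M\le\frac12.\tag{5.4}$$

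*Step 2: a measurement for each later block.* Now take $x_n=1$ for $n\le M$, and independent uniform signs $x_n$ for $n>M$. Let $a'$ be the first $\log M$ digits of $a$. They determine the vector

$$h=\sum_{n\le M}\chi_a(n)r_ne_n,\qquad\|h\|^2\ge\tfrac12.$$

Fix a power of two $N$ with $M\le N\le d/2$ and $r_{2N}>0$. Put $B=\{N+1,\dots,2N\}$ and $r=r_{2N}/64$, so that $Nr\le1/4$ by (5.4). The set

$$F=\{n\in B:x_n\chi_a(n)=1\}$$

is a uniform random subset of $B$. Put $\zeta=(a',|F|)$.

For $G\subset B$, let $s_G(n)$ be $1$ on $G$ and $-1$ on $B\setminus G$. Define

$$\gamma_G=r\big(2|F|+2|G|-\tfrac32N\big),\qquad v_G=\frac1{\sqrt{2N}}\Big(\gamma_G\frac h{\|h\|^2}+\sum_{n\in B}s_G(n)\frac r{r_n}e_n\Big).$$

The vector $v_G$ depends only on $G$ and $\zeta$. Since $\sum_ns_G(n)s_F(n)=N-2|F|-2|G|+4|F\cap G|$, we get

$$|\langle v_G,\psi_{x,a}\rangle|^2=\frac{8r^2}N\big(|F\cap G|-N/8\big)^2.\tag{5.5}$$

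For $z\in\{\pm1\}^B$, multiply the rows of a fixed $N\times N$ Hadamard matrix entrywise by $z$. This gives $N$ orthogonal sign vectors, which belong to sets $G_{z,1},\dots,G_{z,N}$. We have $|\gamma_G|\le5/8$, so $\gamma_G^2/\|h\|^2\le1$. For all complex numbers $t_i$ it follows that

$$\Big\|\sum_it_iv_{G_{z,i}}\Big\|^2\le\frac{N+N}{2N}\sum_i|t_i|^2.$$

The operators $v_{G_{z,i}}v_{G_{z,i}}^*$ therefore have sum at most the identity. Complete them by an outcome $N+1$ to a POVM on the span of $e_1,\dots,e_d$. Let $T_{\zeta,z}$ be the observable given by Lemma 3, and let $f_{\zeta,z}$ be its hidden observable.

Take $z$ uniform and independent of $(x,a,\lambda)$. Each $G_{z,i}$ is then a uniform subset of $B$, and $\mathbb E|F\cap G_{z,i}|=N/4$. By (5.5) and Jensen's inequality,

$$\Pr\big[f_{\zeta,z}(\lambda)\in\{1,\dots,N\}\big]\ge N^2r^2/8.\tag{5.6}$$

*Step 3: these outcomes require much information.* Let $\mathcal F(\lambda,\zeta)$ be the family of values of $F$ that have positive conditional probability given $(\lambda,\zeta)$. Call it *small* if it has at most $2^{(1-\kappa)N}$ elements. Let $\mathcal G(\lambda,\zeta)$ be the family of sets $G$ with $|F'\cap G|\ne N/8$ for all $F'\in\mathcal F(\lambda,\zeta)$.

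Fix $F'$, $z$ and $i$ with $|F'\cap G_{z,i}|=N/8$. By (5.5), the event $\{F=F',\ f_{\zeta,z}(\lambda)=i\}$ has probability zero. The event $\{f_{\zeta,z}(\lambda)=i\}$ depends only on $(\lambda,\zeta)$, so on it $F'\notin\mathcal F(\lambda,\zeta)$ almost surely. There are finitely many triples $(F',z,i)$. Thus, almost surely, an outcome $i\le N$ implies $G_{z,i}\in\mathcal G(\lambda,\zeta)$.

If $\mathcal F(\lambda,\zeta)$ is not small, (5.1) gives $|\mathcal G(\lambda,\zeta)|\le2^{(1-\kappa)N}$. An outcome in $\{1,\dots,N\}$ then has probability at most $N2^{-\kappa N}$ over $z$. Comparing with (5.6), we find

$$\Pr[\mathcal F(\lambda,\zeta)\text{ is small}]\ge N^2r^2/8-N2^{-\kappa N}.\tag{5.7}$$

Given $(\lambda,a')$, form a list $\mathcal X$ of sign vectors on $B$ as follows. Take the vectors $s_{F'}$ with $F'$ in one of the small families $\mathcal F(\lambda,(a',l))$, for $0\le l\le N$. Multiply each of them by each of the $2N$ restrictions of the Walsh functions to $B$. The list has at most

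$$2N(N+1)2^{(1-\kappa)N}\le2^{(1-\kappa/2)N}$$

elements. It contains $x_B=(x_n)_{n\in B}$ almost surely on the event in (5.7).

Apply the variational inequality $KL(\mu\|\mu')\ge\int\phi\,d\mu-\log\int2^\phi d\mu'$ to the joint law of $x_B$ and $(\lambda,a')$ and to the product of its marginals. With $\phi=\frac{\kappa N}4\,1_{\{x_B\in\mathcal X\}}$ it gives

$$I(x_B;\lambda,a')\ge\frac{\kappa N}4\Big(\frac{N^2r^2}8-N2^{-\kappa N}\Big)-\log\big(1+2^{-\kappa N/4}\big).\tag{5.8}$$

*Step 4: summation.* The variables $x_B$ of different blocks are independent. Hence

$$\sum_BI(x_B;\lambda,a')\le I(x;\lambda,a')\le J+\log M.$$

The negative terms in (5.8) are summable over $N$, with an absolute bound. Therefore $\sum_NN^3p_{2N}\le C(1+J)$, the sum being over the powers of two in $[M,d/2]$. By monotonicity,

$$\sum_{n>2M}\log(1+n^2p_n)\le2\sum_{n>2M}n^2p_n\le64\sum_NN^3p_{2N}\le C(1+J).$$

By (5.4), the indices $M<n\le2M$ contribute at most $11M$. Together with (5.3), this proves the theorem. ∎

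**Theorem 5.** Let $\Gamma(H,E)$ be the supremum of $\Gamma(p)$ over the probability sequences with $\sum_n\varepsilon_np_n\le E$. There are absolute constants $c,C>0$ such that, for all $H$ and $E$,

$$c\,\Gamma(H,E)-1\ \le\ \mathcal I(S(H,E))\ \le\ \mathcal L(S(H,E))\ \le\ C\,\Gamma(H,E).$$

These quantities are finite if and only if $\liminf_n\varepsilon_n/n^2>0$.

*Proof.* Let $\Phi^*$ be the supremum of $\Phi$ on $S(H,E)$. Let $\Gamma^\downarrow$ be the supremum of $\Gamma(p)$ over the non-increasing, finitely supported $p$ that satisfy the energy bound. We first show that

$$\Gamma(H,E)\le4\Phi^*\le32\,\Gamma^\downarrow\le32\,\Gamma(H,E).\tag{5.9}$$

If $p$ has mass $q_j$ on $[2^j,2^{j+1})$, then by concavity these indices contribute at most $2^j\log(1+4\cdot2^jq_j)\le4\cdot2^j\log(1+2^jq_j)$ to $\Gamma(p)$. This gives the first inequality.

For the second, take $D\in S(H,E)$, put $q_j=\operatorname{Tr}[P_jD]$, and fix $k$. For each $j\le k$, spread the mass $q_j$ uniformly over $\{1,\dots,2^j\}$. Put the remaining mass at $1$. The resulting sequence $p$ is non-increasing, and its energy is at most $\sum_jq_j\varepsilon_{2^j}\le E$. For $2^{j-1}<n\le2^j$ with $j\le k$, we have $n^2p_n\ge2^jq_j/4$. Hence

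$$\Gamma(p)\ge\tfrac18\sum_{j\le k}2^j\log(1+2^jq_j).$$

Letting $k\to\infty$ completes the proof of (5.9).

The upper bound now follows from Theorem 2, and the middle inequality is Lemma 1. For the lower bound, take a theory with $KL(\mu_D\|m)\le J$ on $S(H,E)$, and a sequence $p$ as in the definition of $\Gamma^\downarrow$. All the vectors $\psi_{x,a}$ lie in $S(H,E)$. By convexity of relative entropy, the hypothesis of Theorem 4 holds. So $\Gamma^\downarrow\le C(1+J)$, and (5.9) gives the claim.

If $\varepsilon_n\ge\delta n^2$ for all $n>n_0$, with $\delta>0$, then

$$\Gamma(H,E)\le\sum_{n\le n_0}\log(1+n^2)+2E/\delta<\infty.$$

Conversely, spread the mass $t_N=\min(1,E/\varepsilon_N)$ uniformly over $\{1,\dots,N\}$, and put the rest at $1$. The indices $n\ge N/2$ give

$$\Gamma(H,E)\ge\tfrac N2\log(1+Nt_N/4)\ge\tfrac12\min(N,\,N^2t_N/4).\tag{5.10}$$

This is unbounded in $N$ when $\liminf\varepsilon_N/N^2=0$. ∎

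**Example 1.** Let $\varepsilon_n=n^\alpha-1$ and $E\ge1$. There are three regimes.

| Exponent | Representation of $S(H,E)$ |
|---|---|
| $0<\alpha\le1$ | There is no dominated theory. |
| $1<\alpha<2$ | A message theory exists, but $\mathcal I=\mathcal L=\infty$. |
| $\alpha\ge2$ | $1+\mathcal I$ and $1+\mathcal L$ have order $E^{1/(\alpha-1)}$, with constants depending on $\alpha$. |

For the last line take $N=\lceil E^{1/(\alpha-1)}\rceil$. The lower bound is (5.10). The upper bound follows by summing

$$\log(1+n^2p_n)\le(\alpha-2)\log^+(N/n)+2N^{2-\alpha}n^\alpha p_n.$$

The harmonic oscillator is the case $\alpha=1$, and a particle in an interval is the case $\alpha=2$.

**Example 2.** Let $d\ge2$, and take $\varepsilon_n=0$ for $n\le d$ and $\varepsilon_n=\infty$ for $n>d$. By Lemma 3 this describes a $d$-level system with arbitrary POVMs. Here $\Gamma(H,E)$ has order $d\log d$. We recover the order of the upper bound of [CSB], together with a matching lower bound.

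## 6. A theorem on entangled states

**Definition 6.** Let $\Psi=\sum_n\sqrt{p_n}\,e_n\otimes e_n$, with $p_1\ge p_2\ge\cdots$. In a *one-way simulation* of $\Psi$, two parties share a random variable $\omega$ with law $\eta$. The first party is given a POVM with countably many outcomes. She produces an outcome and a word $w$ of a fixed prefix-free set. The second party is given a bounded self-adjoint operator $T$, and outputs $f_T(\omega,w)$. The two outputs must have the quantum joint distribution. The cost of the simulation is the supremum of $\mathbb E|w|$ over the measurements of the first party. We write $\mathcal L(\Psi)$ for the infimum of these costs.

**Theorem 6.** For every such $\Psi$,

$$c\,\Gamma(p)-1\le\mathcal L(\Psi)\le C\,\Gamma(p).$$

In particular $\mathcal L(\Psi)<\infty$ if and only if $\sum_nn^2p_n<\infty$.

*Proof.* *Upper bound.* Let $D=\sum_np_ne_ne_n^*$. For $j\ge1$, monotonicity gives

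$$2^j\log(1+2^j\operatorname{Tr}[P_jD])\le2^j\log(1+4^jp_{2^j})\le8\sum_{2^{j-1}<n\le2^j}\log(1+n^2p_n).$$

The term $j=0$ equals $\log(1+p_1)$. Hence $\Phi(D)\le8\Gamma(p)$.

We now use the standard reduction to state transmission (cf. [CSB]). The first party draws her outcome $a$ with its quantum probability $t_a$, independently of $\omega$. She then sends the conditional state $D_a$ of the second system by Theorem 2. Since $\sum_at_aD_a=D$, concavity bounds the mean length by $C\sum_at_a\Phi(D_a)\le C\Phi(D)$.

*Lower bound.* Take a simulation of cost $L$. Choose $d=2^k$ with $Z=\sum_{n\le d}p_n\ge1/2$. For a phase vector $x$, let the first party measure the orthonormal vectors

$$d^{-1/2}\sum_{n\le d}\bar x_n\chi_a(n)e_n,\qquad a\in\{0,1\}^k,$$

with one extra outcome for their orthogonal complement. The outcome $a$ has probability $Z/d$. It leaves the second system in the state $\psi_{x,a}$ of Section 5, built from the weights $(p_n/Z)_{n\le d}$. So the conditional law $\mu_{x,a}$ of $(\omega,w)$, given this outcome, represents $\psi_{x,a}$.

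The average $\bar\mu_x$ is the law of $(\omega,w)$ conditioned on an event of probability $Z\ge1/2$. Hence $\bar\mu_x(A\times\{w\})\le2\eta(A)$ and $\int|w|\,d\bar\mu_x\le2L$. Lemma 1 gives $KL(\bar\mu_x\|m)\le2L+1$. By Theorem 4,

$$\sum_{n\le d}\log(1+n^2p_n)\le C(1+L).$$

Let $d\to\infty$. Finally, $\sum_n\log(1+n^2p_n)$ and $\sum_nn^2p_n$ converge or diverge together. ∎

*Both bounds remain true if the second party is given a POVM with countably many outcomes. The upper bound follows from the remark after Theorem 1, and the lower bound uses only measurements with finitely many outcomes.*

*Every two-mode squeezed vacuum state has geometrically decreasing Schmidt weights. It therefore has an exact one-way simulation of finite mean cost. A state with $p_n$ proportional to $n^{-3}$ has none, although its entropy of entanglement is finite.*
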